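\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}^d}
\newcommand{\Rc}{\dot{\mathbb{R}}^d}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\CMO}{\mathrm{CMO}}
\newcommand{\VMO}{\mathrm{VMO}_{\mathrm{loc}}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title{Changes of variables preserving the $C^{\ast}$-algebraic principal symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all measurable changes of variables which preserve the $C^{\ast}$-algebra of order zero operators on $\mathbb{R}^d$. This settles a question of Higson left open by Kordyukov, Sukochev and Zanin. A local version identifies exactly those atlases on a compact topological manifold for which the principal symbol exact sequence holds. On such manifolds we prove singular value asymptotics and Connes Trace Theorem for measurable, not necessarily uniformly elliptic, Riemannian metrics.
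\end{abstract}

\maketitle

\section{Introduction}

The principal symbol of an operator of order zero can be viewed as a homomorphism of $C^{\ast}$-algebras. This point of view was developed on $\R$ by Sukochev and Zanin \cite{SZ}, and on smooth compact manifolds by Kordyukov, Sukochev and Zanin \cite{KSZ}. Since the symbols are merely continuous, one expects much less than a smooth structure to be needed. In this paper we determine exactly what is needed.

Let $d\geq1$, $D_k=-i\partial_k$ and $\nabla=(D_1,\dots,D_d)$. Let $R_k=D_k(-\Delta)^{-1/2}$ be the Riesz transforms, let $M_f$ be multiplication by $f$, and let $\Rc=\R\cup\{\infty\}$. Functions on $\Sp$ are extended homogeneously of degree $0$.

\begin{defi}
$\Pi$ is the $C^{\ast}$-algebra on $L_2(\R)$ generated by $M_f$, $f\in C(\Rc)$, and $g(\nabla)$, $g\in C(\Sp)$.
\end{defi}

Let $\mathcal{K}$ denote the compact operators. By \cite{SZ} and \cite[Lemma 5.2]{KSZ}, there is an exact sequence
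\begin{equation}\label{ses}
0\to\mathcal{K}\to\Pi\stackrel{\sym}{\longrightarrow}C(\Rc\times\Sp)\to0,\qquad \sym(M_fg(\nabla))=f\otimes g.
\end{equation}

A Borel bijection $\Phi:\Omega\to\Omega'$ of open subsets of $\R$ is \emph{nonsingular} if $\Phi$ and $\Phi^{-1}$ preserve null sets. Then $|\Phi(E)|=\int_Ej_\Phi$ for a function $j_\Phi>0$, and
\[U_\Phi u=j_\Phi^{1/2}\cdot(u\circ\Phi)\]
is a unitary from $L_2(\Omega')$ onto $L_2(\Omega)$. We regard it as a partial isometry on $L_2(\R)$. The following is Question 1.2 in \cite{KSZ}, where it is attributed to N.~Higson.

\begin{quest}\label{higson}
Does conjugation by $U_\Phi$ preserve $\Pi$ for every diffeomorphism $\Phi$ of $\R$, and is $\sym$ equivariant?
\end{quest}

Theorems 3.5 and 3.11 in \cite{KSZ} give a positive answer for compactly supported operators, and the general case is left open there. The answer involves the following class. The spaces $\VMO$ and $\CMO$ are recalled in Subsection \ref{vmo sec}.

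\begin{defi}\label{adm def}
A nonsingular homeomorphism $\Phi:\Omega\to\Omega'$ of class $W^{1,1}_{\loc}$, with Jacobian matrix $J_\Phi$, is \emph{admissible} if
\begin{enumerate}
\item $J_\Phi=j_\Phi^{1/d}A_\Phi$ a.e., where $A_\Phi$ is continuous on $\Omega$ and $|\det A_\Phi|=1$;
\item $\log j_\Phi\in\VMO(\Omega)$.
\end{enumerate}
It is \emph{globally admissible} if, moreover, $\Omega=\Omega'=\R$, the function $A_\Phi$ has a limit $A_\Phi(\infty)$ at infinity, and $\log j_\Phi\in\CMO$.
\end{defi}

For $d\geq2$ the conditions on $\log j_\Phi$ follow from those on $A_\Phi$ (Proposition \ref{automatic}). Admissible mappings need not be locally Lipschitz.

\begin{thm}\label{global thm}
For a nonsingular bijection $\Phi$ of $\R$, the following are equivalent:
\begin{enumerate}
\item $U_\Phi\Pi U_\Phi^{\ast}=\Pi$;
\item $U_\Phi R_kU_\Phi^{\ast}\in\Pi$ for $1\leq k\leq d$;
\item $\Phi$ coincides a.e.\ with a globally admissible homeomorphism.
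\end{enumerate}
In this case, for every $T\in\Pi$,
\begin{equation}\label{equiv}
\sym(U_\Phi TU_\Phi^{\ast})(x,\xi)=\sym(T)\big(\Phi(x),A_\Phi(x)^{-\top}\xi\big).
\end{equation}
\end{thm}

Thus, for $d\geq2$, a diffeomorphism preserves $\Pi$ if and only if $|\det J_\Phi|^{-1/d}J_\Phi$ converges at infinity. For $d=1$ the condition is $\log|\Phi'|\in\CMO$. The first part of Question \ref{higson} has a negative answer in every dimension (Example \ref{examples}), while equivariance holds whenever it makes sense.

An operator $T$ is \emph{compactly supported in} $\Omega$ if $T=M_\theta TM_\theta$ for some $\theta\in C_c(\Omega)$.

\begin{thm}\label{local thm}
For a nonsingular homeomorphism $\Phi:\Omega\to\Omega'$, the following are equivalent:
\begin{enumerate}
\item $U_\Phi TU_\Phi^{\ast}\in\Pi$ for every $T\in\Pi$ compactly supported in $\Omega'$;
\item $\Phi$ is admissible.
\end{enumerate}
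In this case \eqref{equiv} holds for all such $T$ and all $x\in\Omega$.
\end{thm}

Now let $X$ be a compact topological manifold with charts $h_i:\mathcal{U}_i\to\Omega_i\subset\R$ and nonsingular transition mappings $\Phi_{i,j}=h_j\circ h_i^{-1}$. The atlas is \emph{admissible} if all $\Phi_{i,j}$ are admissible. Let $\nu$ be any Borel measure on $X$ which has a measurable density $0<a_i<\infty$ in each chart. Define $W_i:L_2(X,\nu)\to L_2(\R)$ by $W_iu=a_i^{1/2}\cdot(u\circ h_i^{-1})$ on $\Omega_i$ and $W_iu=0$ elsewhere.

\begin{defi}\label{pix def}
$\Pi_X$ consists of the bounded operators $T$ on $L_2(X,\nu)$ such that
\begin{enumerate}
\item $T_{i,\phi}:=W_iM_\phi TM_\phi W_i^{\ast}\in\Pi$ for all $i$ and all $\phi\in C_c(\mathcal{U}_i)$;
\item $[T,M_\phi]$ is compact for all $\phi\in C(X)$.
\end{enumerate}
\end{defi}

For a smooth atlas and continuous densities this is the algebra of \cite[Definition 1.3]{KSZ}, since the factors $a_i^{1/2}$ then contribute only compact errors. In general, $\Pi_X$ is a $C^{\ast}$-algebra with local symbols $\sym_i:\Pi_X\to C(\Omega_i\times\Sp)$ determined by
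\begin{equation}\label{local symbol}
\sym(T_{i,\phi})=(\phi\circ h_i^{-1})^2\,\sym_i(T).
\end{equation}
For an admissible atlas, the cosphere bundle $S^{\ast}X$ is obtained by gluing the sets $\Omega_i\times\Sp$ along the mappings in \eqref{equiv}. Our main result on manifolds is the sharp form of \cite[Theorem 1.4]{KSZ}.

\begin{thm}\label{manifold thm}
If the atlas is admissible, then the local symbols define a $\ast$-homomorphism $\sym_X$, and the sequence
\[0\to\mathcal{K}(L_2(X,\nu))\to\Pi_X\stackrel{\sym_X}{\longrightarrow}C(S^{\ast}X)\to0\]
is exact. Conversely, if the range of each $\sym_i$ contains $C_c(\Omega_i\times\Sp)$, then the atlas is admissible.
\end{thm}

The trace formula of \cite[Theorem 1.5]{KSZ} extends to this setting. Below, $q_G(x,\xi)=|\xi|_G^2$, $\lambda$ is the Liouville measure, $\mu(k,\cdot)$ are the singular values, and $\Delta_G$ is defined by its quadratic form (see Section \ref{ctt sec}).

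\begin{thm}\label{ctt thm}
Let the atlas be admissible. Let $G$ be a measurable Riemannian metric such that, in every chart, $G$ and $G^{-1}$ belong to $L_{r,\loc}$ for all $r<\infty$. Let $\nu$ be its volume and let $c_d=(2\pi)^{-d}/\Gamma(\frac d2+1)$. For $T\in\Pi_X$ and $p>0$,
\begin{equation}\label{weyl}
\lim_{k\to\infty}k\,\mu\big(k,T(1-\Delta_G)^{-\frac d{2p}}\big)^p=c_d\int_{T^{\ast}X}|\sym_X(T)|^pe^{-q_G}d\lambda.
\end{equation}
For every continuous normalised trace $\varphi$ on $\mathcal{L}_{1,\infty}$,
\[\varphi\big(T(1-\Delta_G)^{-\frac d2}\big)=c_d\int_{T^{\ast}X}\sym_X(T)e^{-q_G}d\lambda.\]
\end{thm}

Let us compare these results with the literature. On smooth manifolds the exact sequence goes back to \cite{AS}. Lewis, Selvaggi and Sisto \cite{LSS} proved invariance of the symbol of a singular integral operator under $C^1$ changes of coordinates. Hofmann, Mitrea and Taylor \cite{HMT} built a calculus with discontinuous symbols on Lipschitz surfaces with normals of vanishing mean oscillation. For bi-Lipschitz mappings, the implication (2)$\Rightarrow$(1) in Theorem \ref{local thm} belongs to that circle of results. What we add is the non-Lipschitz case, the behaviour at infinity and, above all, the converse.

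For $d=1$, admissible mappings are the local version of strongly symmetric homeomorphisms. Liu and Shen \cite{LS}, completing work of Fan, Hu and Shen, recently showed that a strongly quasisymmetric homeomorphism of the circle is strongly symmetric exactly when its composition operator commutes with the Hilbert transform modulo compact operators on $\BMO$. Theorem \ref{global thm} is an $L_2$ counterpart which holds in every dimension and assumes no regularity of $\Phi$, not even continuity.

For smooth metrics, \eqref{weyl} is due to Birman and Solomyak and, in this form, to Sukochev, Yang and Zanin. We refer to Ponge \cite{Ponge}, who also treats vector bundles and strengthens \cite[Theorem 1.5]{KSZ} in the smooth case. For rough coefficients, the case $T=1$ is the Weyl law of \cite{BS} (see also \cite{BNR}), which we use as an input. We do not claim that the integrability assumption on $G$ is optimal.

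The paper is organised as follows. Section \ref{prelim sec} collects the tools, and Section \ref{adm sec} describes admissible mappings. Section \ref{suff sec} proves invariance by following the action of $U_\Phi$ on wavelets. Section \ref{rigid sec} contains a rigidity result, from which Theorems \ref{global thm} and \ref{local thm} are deduced in Section \ref{nec sec}. Theorems \ref{manifold thm} and \ref{ctt thm} are proved in Sections \ref{manifold sec} and \ref{ctt sec}.

\section{Preliminaries and notations}\label{prelim sec}

We write $S\equiv T$ if $S-T$ is compact. The unit ball is $\mathbb{B}$, and $\av{f}{B}$ is the mean of $f$ over $B$.

\subsection{Rescaling}

A \emph{homothety} is a mapping $y\mapsto x+ry$ with $r>0$. We denote it by $\sigma_B$, where $B=B(x,r)$, and set $f_B=U_{\sigma_B}^{\ast}f=r^{-d/2}f\circ\sigma_B^{-1}$. We have $U_{\Phi\circ\Psi}=U_\Psi U_\Phi$. The operators $U_{\sigma_B}$ commute with $g(\nabla)$, and $U_Ag(\nabla)U_A^{\ast}=g(A^{-\top}\nabla)$ for an invertible matrix $A$.

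Fix a point $t_B\in\overline{B}$ with $|t_B|=|x|+r$. For $B_n=B(x_n,r_n)$, we write $B_n\to x\in\R$ if $x_n\to x$ and $r_n\to0$, and $B_n\to\infty$ if $|x_n|+r_n\to\infty$. If $B_n\to x\in\Rc$, then $t_{B_n}\to x$, and $f\circ\sigma_{B_n}\to f(x)$ locally in measure for $f\in C(\Rc)$. If $(x_n,r_n)$ leaves every compact subset of $\R\times(0,\infty)$, then a subsequence of $B_n$ converges in this sense.

The next lemma is an instance of the method of limit operators; compare \cite{KKL} for shifts in dimension one.

\begin{lem}\label{limit op}
Let $T\in\Pi$, $B_n\to x\in\Rc$ and $T_n=U_{\sigma_{B_n}}TU_{\sigma_{B_n}}^{\ast}$. Then $T_n\to\sym(T)(x,\nabla)$ $\ast$-strongly, and $[M_\phi,T_n]\to[M_\phi,\sym(T)(x,\nabla)]$ in norm for every $\phi\in C_c(\R)$.
\end{lem}
\begin{proof}
The assertion is clear for the generators. It passes to sums, adjoints and norm limits. For products, write $[M_\phi,S_nT_n]=[M_\phi,S_n]T_n+S_n[M_\phi,T_n]$. The limiting commutators are compact by \eqref{ses}, and multiplication by a compact operator turns bounded $\ast$-strong convergence into norm convergence.
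\end{proof}

\begin{lem}\label{unique}
\begin{enumerate}
\item Let $q:\Sp\to\Sp$ be continuous and odd. If $m\in L_\infty(\R)$ and $M_m$ commutes with $q_1(\nabla),\dots,q_d(\nabla)$, then $m$ is constant.
\item Let $f\in L_2(\R)$ and $|E|>0$. If $g(\nabla)f=0$ a.e.\ on $E$ for every $g\in C(\Sp)$, then $f=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\zeta\neq0$ and choose $k$ with $q_k(\zeta)\neq0$. Then $q_k$ has opposite signs near $\zeta/2$ and near $-\zeta/2$. Since $M_m$ commutes with the spectral projections of $q_k(\nabla)$, we get $(\hat m\ast u)(\zeta/2)=0$ for every test function $u$ supported near $-\zeta/2$. Hence $\hat m$ is supported at $0$, and $m$ is a bounded polynomial.

(2) By a partition of unity, it suffices to show that $u=g(\nabla)f$ vanishes when $g$ has small support. After a linear change of variables, $\hat u$ is supported in the positive orthant. On almost every line parallel to a coordinate axis, $u$ belongs to the Hardy space $H^2$, so it vanishes either a.e.\ or on a null set. The indicator of $\{u=0\}$ is therefore a.e.\ independent of each coordinate. As this set has positive measure, $u=0$.
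\end{proof}

\subsection{Mean oscillation}\label{vmo sec}

$\CMO$ is the closure of $C_c^\infty(\R)$ in $\BMO$ (modulo constants). By \cite{U}, a locally integrable $\beta$ lies in $\CMO$ if and only if its mean oscillation over $B_n$ tends to $0$ whenever $B_n\to x\in\Rc$. The space $\VMO(\Omega)$ is defined by the same condition for $x\in\Omega$. Equivalently, $\theta\beta\in\CMO$ for all $\theta\in C_c^\infty(\Omega)$.

A real $\beta\in\CMO$ is the sum of a bounded function and a function of arbitrarily small $\BMO$ norm. By the John--Nirenberg inequality, $e^\beta$ is a Muckenhoupt $A_2$ weight, and
\begin{equation}\label{JN}
\exp\big|\beta\circ\sigma_{B_n}-\av{\beta}{B_n}\big|\to1\ \text{ in }L_{p,\loc}\text{ for all }p<\infty,\quad\text{if }B_n\to x\in\Rc.
\end{equation}
The same limit relation holds for $\beta\in\VMO(\Omega)$ and $x\in\Omega$.

\begin{lem}\label{JS}
Let $\beta:\Omega\to\mathbb{R}$ be measurable and set $\omega(\beta,B)=\inf_c\av{\min\{1,|\beta-c|\}}{B}$. If $\omega(\beta,B_n)\to0$ whenever $B_n\to x\in\Omega$, then $\beta\in\VMO(\Omega)$. If $\Omega=\R$ and this also holds for $x=\infty$, then $\beta\in\CMO$.
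\end{lem}
\begin{proof}
By the John--Str\"omberg theorem \cite{Str}, $\beta$ is in $\BMO$ on a cube (or on $\R$) if there is $L$ such that every subcube $P$ admits $c$ with $|P\cap\{|\beta-c|>L\}|<|P|/4$. Apply this on a closed cube in $\Omega$ (respectively, on $\R$). The hypothesis gives the condition with $L=1$ outside a compact family of cubes. For that family take $c=0$ and $L$ large. It follows that $\beta\circ\sigma_{B_n}-\av{\beta}{B_n}$ is bounded in $L_2(\mathbb{B})$. It has mean zero and tends to zero in measure modulo constants, so it tends to zero in $L_1(\mathbb{B})$.
\end{proof}

\subsection{Bessel families}

For a countable family $(u_\alpha)$ in $L_2(\R)$, let $\|(u_\alpha)\|$ be the norm of its \emph{synthesis operator} $\ell_2\ni c\mapsto\sum c_\alpha u_\alpha$. The family is \emph{Bessel} if this norm is finite. We write $u_\alpha\sim v_\alpha$ if the synthesis operator of $(u_\alpha-v_\alpha)$ is compact. This means that its norm becomes arbitrarily small after finitely many indices are removed.

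Balls $B_\alpha=B(x_\alpha,r_\alpha)$ are \emph{separated} if the number of $\alpha'$ with $|x_{\alpha'}-x_\alpha|\leq r_\alpha$ and $\frac12\leq r_{\alpha'}/r_\alpha\leq2$ is bounded uniformly in $\alpha$. An example is the family $\mathcal{D}$ of dyadic balls $B(2^jk,2^j)$, $j\in\mathbb{Z}$, $k\in\mathbb{Z}^d$. Let $\mathcal{S}_0$ be the space of Schwartz functions with integral zero, and let
\[\|f\|_{\mathcal{M}}=\sup_y(1+|y|)^{d+1}|f(y)|+\sup_{y\neq z}|y-z|^{-1/2}|f(y)-f(z)|.\]
The set $\mathcal{S}_0\cap C_c^\infty$ is dense in $\mathcal{S}_0$ for this norm.

\begin{fact}\label{facts}
\begin{enumerate}
\item If $(B_\alpha)$ is separated and $\int f^\alpha=0$, then $\|((f^\alpha)_{B_\alpha})\|\leq C\sup_\alpha\|f^\alpha\|_{\mathcal{M}}$.
\item If $\eta\in C_c^\infty(\R)$ and $m_\alpha\in\mathbb{C}$, then
\[\|(m_\alpha\eta_{B_\alpha})\|^2\leq C_\eta\sup_B|B|^{-1}\sum_{B_\alpha\subset B}|m_\alpha|^2r_\alpha^d.\]
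\item If $\psi\in\mathcal{S}_0\cap C_c^\infty$ and $w\in A_2$, then $\sum_{Q\in\mathcal{D}}|\langle f,\psi_Q\rangle|^2\av{w}{Q}\leq C\int|f|^2w$, where $C$ depends only on $\psi$ and on a bound for the $A_2$ constant of $w$.
\item There is a finite set $\mathcal{F}$ of functions $\psi$ with $\hat\psi\in C_c^\infty(\R\setminus\{0\})$ such that $\psi_Q$, $\psi\in\mathcal{F}$, $Q\in\mathcal{D}$, form an orthonormal basis.
\end{enumerate}
\end{fact}

Part (1) is the estimate for vaguelets \cite[Chapter 8]{MC}; a separated family splits into finitely many families indexed by dyadic cubes. Part (2) is the Carleson embedding theorem \cite[Chapter II]{Stein}. Part (3) follows from the weighted bound for the intrinsic square function \cite{W}. Part (4) is Meyer's basis \cite{M}.

\section{Admissible mappings}\label{adm sec}

\begin{lem}\label{blowup}
Let $\Phi\in W^{1,1}_{\loc}(\Omega,\R)$ be continuous with $J_\Phi=e^bA$, where $b\in\VMO(\Omega)$ is real, $A$ is continuous and $|\det A|=1$. Let $B_n=B(x_n,r_n)\to x\in\Omega$. Define $s_n$ by $|B(0,s_n)|=\int_{B_n}e^{db}$ and set $\Phi_n=s_n^{-1}(\Phi\circ\sigma_{B_n}-\Phi(x_n))$. Then, for all $p<\infty$,
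\[\exp\big|b\circ\sigma_{B_n}-\log(s_n/r_n)\big|\to1\text{ in }L_{p,\loc},\qquad\Phi_n\to A(x)\text{ in }W^{1,p}_{\loc}.\]
For every $M$, eventually $\Phi_n(B(0,2\|A(x)^{-1}\|M))\supset B(0,M)$. The same holds for $x=\infty$ if $\Omega=\R$, $b\in\CMO$ and $A$ is continuous on $\Rc$.
\end{lem}
\begin{proof}
By \eqref{JN}, $\log(s_n/r_n)-\av{b}{B_n}\to0$, which gives the first assertion. The second follows because $\Phi_n(0)=0$ and $A\circ\sigma_{B_n}\to A(x)$ boundedly in measure on each ball. In particular, $\Phi_n\to A(x)$ locally uniformly, and the inclusion follows from Brouwer's fixed point theorem.
\end{proof}

\begin{prop}\label{automatic}
Let $d\geq2$. Then condition (1) in Definition \ref{adm def} implies condition (2). If, moreover, $\Omega=\Omega'=\R$ and $A_\Phi$ has a limit at infinity, then $\log j_\Phi\in\CMO$.
\end{prop}
\begin{proof}
We verify the hypothesis of Lemma \ref{JS}; it suffices to do so along a subsequence. Let $B_n\to x$. If $x=\infty$, we may assume that either $|x_n|/r_n\to\infty$, or $|x_n|\leq Mr_n$. In the second case replace $B_n$ by the comparable larger ball $B(0,(M+1)r_n)$, so that $\int_{B_n}j_\Phi\to\infty$. In every case the probability measures proportional to $\chi_{B_n}j_\Phi$ concentrate at $x$. Set
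\[w_n=\big(j_\Phi\circ\sigma_{B_n}/\av{j_\Phi}{B_n}\big)^{1/d},\qquad E^n=w_n\big(A_\Phi(x)^{-1}A_\Phi\circ\sigma_{B_n}-I\big).\]
Then $E^n\to0$ in $L_d(\mathbb{B})$, and $w_nI+E^n$ is a Jacobian matrix. Equality of mixed derivatives gives $\partial_lw_n=\partial_kE^n_{kl}-\partial_lE^n_{kk}$ for any $k\neq l$. By the Ne\v{c}as inequality \cite{N},
\[\|w_n-\av{w_n}{\mathbb{B}}\|_{L_d(\mathbb{B})}\leq C\|\nabla w_n\|_{W^{-1,d}(\mathbb{B})}\to0.\]
Since $\av{w_n^d}{\mathbb{B}}=1$, we get $w_n\to1$ in measure. Thus $\omega(\log j_\Phi,B_n)\to0$.
\end{proof}

\begin{ex}\label{examples}
Every $C^1$-diffeomorphism is admissible. So is the non-Lipschitz mapping $x\mapsto x\log(1/|x|)$ near $0$, and $x\mapsto x\log(e+|x|^2)$ is globally admissible. The bi-Lipschitz mapping $x\mapsto(x_1+\frac12|x_1|,x_2,\dots,x_d)$ is not admissible. The diffeomorphism $x\mapsto(x_1+\frac12\sin x_1,x_2,\dots,x_d)$ is not globally admissible, since $\log j_\Phi$ is periodic and non-constant.
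\end{ex}

\section{Invariance of principal symbol under admissible mappings}\label{suff sec}

The strategy is to show that, up to the relation $\sim$, the operator $U_\Phi$ acts on each wavelet as an affine change of variables.

\subsection{Multiplication of wavelets by functions}

\begin{lem}\label{cont mult}
Let $(B_\alpha)$ be separated and let $u_\alpha=(f^\alpha)_{B_\alpha}$ be Bessel, where the $f^\alpha$ are uniformly bounded and supported in a fixed ball. If $h\in C(\Rc)$, then $hu_\alpha\sim h(t_{B_\alpha})u_\alpha$.
\end{lem}
\begin{proof}
By density, assume $h\in C_c^\infty(\R)$. Consider the functions $(h-h(t_{B_\alpha}))u_\alpha$ with $2^j\leq r_\alpha<2^{j+1}$. Their supports have bounded overlap, finitely many of them are non-zero, and their norms are $O(\min\{2^j,2^{-jd/2}\})$, because $h(t_{B_\alpha})=0$ for large $j$. Summing over $j$, we obtain a norm convergent series of finite rank operators.
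\end{proof}

The next proof uses the analytic conjugation trick of \cite{CRW}.

\begin{lem}\label{vmo mult}
If $\beta\in\CMO$ is real and $\psi\in\mathcal{S}_0\cap C_c^\infty$, then $e^{\beta-\av{\beta}{Q}}\psi_Q\sim\psi_Q$, $Q\in\mathcal{D}$.
\end{lem}
\begin{proof}
For complex $\gamma\in\BMO$, let $F(\gamma)$ be the synthesis operator of $(e^{\gamma-\av{\gamma}{Q}}\psi_Q)$. Apply Fact \ref{facts}(3) with $w=e^{-2\Re\gamma}$, and note that $e^{-2\av{\Re\gamma}{Q}}\leq\av{w}{Q}$. This bounds $\|F(\gamma)\|$ in terms of the $A_2$ constant of $w$.

Let $\beta_0\in C_c^\infty$ be real with $\|\beta_0-\beta\|_{\BMO}\leq\varepsilon$. By the Cauchy--Schwarz and John--Nirenberg inequalities, the analytic function $z\mapsto F(\beta+z(\beta_0-\beta))$ is bounded for $|z|\leq c/\varepsilon$ by a constant depending only on $\beta$ and $\psi$. The Schwarz lemma gives $\|F(\beta_0)-F(\beta)\|=O(\varepsilon)$. Finally, $F(\beta_0)\equiv F(0)$ by Lemma \ref{cont mult}, since $\beta_0(t_Q)-\av{\beta_0}{Q}\to0$ as $Q$ leaves finite sets.
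\end{proof}

\subsection{Action of $U_\Phi$ on wavelets}

Let $\Phi$ be admissible. Write $U=U_\Phi$, $A=A_\Phi$, $b=\frac1d\log j_\Phi$ and $Q=B(y_Q,\ell_Q)$ for $Q\in\mathcal{D}$. Let $B_Q=B(\Phi^{-1}(y_Q),r_Q)$ be the ball with $|\Phi(B_Q)|=|Q|$. We treat two cases at once.

In the \emph{global case}, $\Phi$ is globally admissible, $\theta=1$, $\Lambda=\mathcal{D}$ and $K=\Rc$.

In the \emph{local case}, $\theta\in C_c(\Omega')$ is arbitrary, and $\Lambda$ consists of those $Q\in\mathcal{D}$ for which $\ell_Q\leq\delta$ and $\mathrm{dist}(y_Q,\mathrm{supp}\,\theta)\leq\delta$. We take $\delta$ so small that the balls $B_Q$, $Q\in\Lambda$, are defined and lie, together with $\Phi^{-1}(\mathrm{supp}\,\theta)$, in a compact set $K\subset\Omega$.

Set $\Phi_Q=\sigma_Q^{-1}\circ\Phi\circ\sigma_{B_Q}$ and $A_Q=A(t_{B_Q})$. Limits are taken as $Q$ leaves finite subsets of $\Lambda$.

\begin{lem}\label{geometry}
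\begin{enumerate}
\item $\Phi_Q-A_Q\to0$ in $W^{1,p}_{\loc}$ for all $p<\infty$. For every $M$, eventually $\Phi_Q^{-1}(B(0,M))\subset B(0,CM)$.
\item The family $(B_Q)_{Q\in\Lambda}$ is separated.
\item The function $\tilde b=b\circ\Phi^{-1}$ belongs to $\VMO(\Omega')$, and to $\CMO$ in the global case. Moreover, $\av{\tilde b}{Q}-\log(\ell_Q/r_Q)\to0$.
\end{enumerate}
\end{lem}
\begin{proof}
If the centre and radius of $B_Q$ stay in a compact subset of $\R\times(0,\infty)$, then so does $(y_Q,\ell_Q)$, and only finitely many $Q$ occur. Hence every sequence of distinct $Q$ has a subsequence with $B_Q\to x\in K$. Lemma \ref{blowup} and the injectivity of $\Phi$ give (1), and also $j_{\Phi_Q}\to1$ in $L_{p,\loc}$.

Let $B_{Q'}$ have its centre in $\overline{B_Q}$ and let $\frac12\leq r_{Q'}/r_Q\leq2$. Apart from finitely many $Q$, the preceding paragraph shows that $\frac14\leq\ell_{Q'}/\ell_Q\leq4$ and $|y_{Q'}-y_Q|\leq C\ell_Q$. This leaves boundedly many $Q'$ and proves (2).

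By a change of variables and Lemma \ref{blowup},
\[\int_{B(0,M)}\Big|\tilde b\circ\sigma_Q-\log\frac{\ell_Q}{r_Q}\Big|\leq\int_{B(0,CM)}\Big|b\circ\sigma_{B_Q}-\log\frac{\ell_Q}{r_Q}\Big|\,j_{\Phi_Q}\to0.\]
Every ball lies in $\sigma_Q(B(0,1+\sqrt d))$ for some $Q\in\mathcal{D}$ of comparable radius. Since $\theta$ is arbitrary in the local case, (3) follows.
\end{proof}

For $\psi\in\mathcal{S}_0$, let $S(\psi)$ and $E(\psi)$ be the synthesis operators of $(\psi_Q)_{Q\in\Lambda}$ and $((\psi\circ A_Q)_{B_Q})_{Q\in\Lambda}$. Their norms are $O(\|\psi\|_{\mathcal{M}})$ by Fact \ref{facts}(1). By density, the conclusion of Lemma \ref{cont mult} holds for these families and for $(\psi_Q)_{Q\in\mathcal{D}}$.

\begin{lem}\label{wavelet lem}
For every $\psi\in\mathcal{S}_0$, we have $US(\psi)\equiv E(\psi)$.
\end{lem}
\begin{proof}
We may assume that $\psi\in C_c^\infty$, and we may discard finitely many $Q$. Then $\tilde b$ agrees with one function from $\CMO$ on all the balls $Q$ and on the supports of all $\psi_Q$. Set
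\[v_Q=e^{\frac d2\av{\tilde b}{Q}}\,\psi_Q\circ\Phi,\qquad w_Q=e^{-\frac d2\av{\tilde b}{Q}}\,j_\Phi\cdot(\psi_Q\circ\Phi).\]
These are the images under $U$ of $e^{\mp\frac d2(\tilde b-\av{\tilde b}{Q})}\psi_Q$. By Lemma \ref{vmo mult},
\[v_Q\sim U\psi_Q\sim w_Q.\]
We shall use the regularity of $v_Q$ and the cancellation $\int w_Q=0$.

We have $v_Q-(\psi\circ A_Q)_{B_Q}=(f^Q)_{B_Q}$, where
\[f^Q=\big(e^{\av{\tilde b}{Q}}r_Q/\ell_Q\big)^{d/2}\,\psi\circ\Phi_Q-\psi\circ A_Q.\]
By Lemma \ref{geometry} and Morrey's inequality, the $f^Q$ are supported in a fixed ball $B(0,M)$, $M\geq1$, and $\|f^Q\|_{\mathcal{M}}\to0$. Fix $\eta\in C_c^\infty$ with $\int\eta=1$ and let $m_Q=\int f^Q$. Fact \ref{facts}(1) gives $(f^Q)_{B_Q}\sim m_Q\eta_{B_Q}$.

If $B_Q\subset B$, then $v_Q$ and $w_Q$ are supported in the concentric dilate $MB$. Hence
\[m_Qr_Q^{d/2}=\int v_Q=\langle v_Q-w_Q,\chi_{MB}\rangle.\]
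For every $\Lambda'\subset\Lambda$, Fact \ref{facts}(2) now yields
\[\|(m_Q\eta_{B_Q})_{Q\in\Lambda'}\|^2\leq CM^d\|(v_Q-w_Q)_{Q\in\Lambda'}\|^2.\]
As $v_Q\sim w_Q$, we conclude that $m_Q\eta_{B_Q}\sim0$.
\end{proof}

\begin{prop}\label{suff}
If $T\in\Pi$, then $UM_\theta TM_\theta U^{\ast}\in\Pi$. Its symbol is
\[\theta(\Phi(x))^2\,\sym(T)(\Phi(x),A(x)^{-\top}\xi).\]
\end{prop}
\begin{proof}
By \eqref{ses} and density, it suffices to consider $T=M_fg(\nabla)$ with $g$ smooth. Choose $T'\in\Pi$ whose symbol $q$ satisfies $q(x,\xi)=g(A(x)^{-\top}\xi)$ for $x\in K$. We claim that
\begin{equation}\label{TE}
T'E(\psi)\equiv E(g(\nabla)\psi),\qquad\psi\in\mathcal{F}.
\end{equation}
Given $\varepsilon>0$, choose finitely many $0\leq f_m\in C(\Rc)$ and $z_m\in K$ such that $\sum f_m\leq1$, with equality on $K$, and such that $\|q(x,\cdot)-q(z_m,\cdot)\|_\infty\leq\varepsilon$ and $\|A(x)-A(z_m)\|\leq\varepsilon$ on the support of $f_m$. By Lemma \ref{cont mult}, $E(\psi)\equiv\sum M_{f_m}E(\psi)$. By \eqref{ses}, $T'E(\psi)$ is therefore within $O(\varepsilon)$, in the essential norm, of $\sum q(z_m,\nabla)M_{f_m}E(\psi)$. By Lemma \ref{cont mult} again, the latter is, modulo compact operators, the synthesis operator of
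\[\Big(\sum_mf_m(t_{B_Q})\,g(A(z_m)^{-\top}\nabla)(\psi\circ A_Q)\Big)_{B_Q}.\]
Since $\hat\psi\in C_c^\infty(\R\setminus\{0\})$, the function in brackets has integral zero and is within $O(\varepsilon)$, in $\|\cdot\|_{\mathcal{M}}$, of $g(A_Q^{-\top}\nabla)(\psi\circ A_Q)=(g(\nabla)\psi)\circ A_Q$. Now Fact \ref{facts}(1) proves \eqref{TE}.

By Lemma \ref{wavelet lem} and \eqref{TE},
\[Ug(\nabla)S(\psi)=US(g(\nabla)\psi)\equiv E(g(\nabla)\psi)\equiv T'E(\psi)\equiv T'US(\psi).\]
We have $\theta(t_Q)=0$ for all but finitely many $Q\notin\Lambda$. Hence Fact \ref{facts}(4) and Lemma \ref{cont mult} give $\sum_{\psi\in\mathcal{F}}S(\psi)S(\psi)^{\ast}M_\theta\equiv M_\theta$. It follows that $Ug(\nabla)M_\theta\equiv T'UM_\theta$, and so
\[UM_\theta TM_\theta U^{\ast}\equiv M_{(\theta f)\circ\Phi}T'M_{\theta\circ\Phi}.\qedhere\]
\end{proof}

\section{Rigidity of Riesz transforms}\label{rigid sec}

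The following proposition is the core of the converse implications.

\begin{prop}\label{rigid}
Let $\Phi_n$ be nonsingular bijections of $\R$ and let $T_{n,k}=U_{\Phi_n}R_kU_{\Phi_n}^{\ast}$. Suppose that $q_1,\dots,q_d\in C(\Sp)$, that $T_{n,k}\to q_k(\nabla)$ strongly, and that $[M_\phi,T_{n,k}]\to[M_\phi,q_k(\nabla)]$ in norm for all $\phi\in C_c(\R)$. Then there is a matrix $A$ with $|\det A|=1$ such that
\begin{equation}\label{qA}
q(\xi)=A^{-\top}\xi/|A^{-\top}\xi|.
\end{equation}
Along a subsequence, there are homotheties $h_n$ such that $h_n\circ\Phi_n\to A$ and $j_{h_n\circ\Phi_n}\to1$ locally in measure.
\end{prop}
\begin{proof}
The operators $T_{n,k}$ are self-adjoint, anticommute with complex conjugation and satisfy $\sum_kT_{n,k}^2=1$. Hence $q$ is an odd mapping of $\Sp$ into itself. Write $U_n=U_{\Phi_n}$. For real $\phi\in C_c(\R)$, set $\phi_n=\phi\circ\Phi_n^{-1}$ and $C_k^\phi=[M_\phi,q_k(\nabla)]\in\mathcal{K}$. By assumption,
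\begin{equation}\label{comm}
\big\|[M_{\phi_n},R_k]-U_n^{\ast}C_k^\phi U_n\big\|\to0.
\end{equation}

\textbf{Step 1: normalisation.} Fix a real $0\neq\rho\in C_c(\R)$. By Lemma \ref{unique}(1), $C_k^\rho\neq0$ for some $k$. By \eqref{comm} and the estimate $\|[M_\beta,R_k]\|\leq C\|\beta\|_{\BMO}$ of \cite{CRW}, we get $\liminf\|\rho_n\|_{\BMO}>0$. Composing $\Phi_n$ on the left with a homothety does not change $T_{n,k}$. So we may assume that the mean oscillation of $\rho_n$ over $\mathbb{B}$ is bounded away from zero.

Passing to a subsequence, we have $U_n\to W$ in the weak operator topology and $\phi_n\to\tilde\phi$ weakly$^{\ast}$ in $L_\infty$ for every $\phi$. Since $C_k^\phi$ is compact, \eqref{comm} gives
\begin{equation}\label{comm limit}
[M_{\tilde\phi},R_k]=W^{\ast}C_k^\phi W,\qquad\|[M_{\phi_n},R_k]f\|\to\|C_k^\phi Wf\|,\quad f\in L_2(\R).
\end{equation}

\textbf{Step 2: $M_{\phi_n}\to M_{\tilde\phi}$ strongly.} Let $e_n=\phi_n-\tilde\phi$. By \eqref{comm limit},
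\[\limsup_n\|[M_{e_n},R_1]f\|\leq2\|C_1^\phi Wf\|.\]
Take $f=f_m^\pm=\theta e^{\pm imx_1}$ with $\theta\in C_c^\infty(\R)$. As $m\to\infty$, we have $f_m^\pm\to0$ weakly and $\|(R_1\mp1)f_m^\pm\|\to0$. Therefore
\[\lim_m\limsup_n\|(R_1\mp1)(e_nf_m^\pm)\|=0.\]
For fixed $m$, the operator $e^{\mp imx_1}R_1e^{\pm imx_1}-R_1$ is a Fourier multiplier with a bounded symbol vanishing at infinity. It is thus compact on functions supported in $\mathrm{supp}\,\theta$. Since $e_n\theta\to0$ weakly, the inner upper limit equals $\limsup_n\|(R_1\mp1)(e_n\theta)\|$ for every $m$. So this quantity vanishes for both signs, and $\|e_n\theta\|\to0$.

In particular, $\tilde\rho$ is not constant. By Lemma \ref{unique}(1) and \eqref{comm limit}, $C_k^\rho W\neq0$ for some $k$.

\textbf{Step 3: $W$ is unitary.} Passing to the limit in $U_nM_{\phi_n}=M_\phi U_n$ and $U_nR_k=T_{n,k}U_n$, we obtain
\begin{equation}\label{intertwine}
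WM_{\tilde\phi}=M_\phi W,\qquad WR_k=q_k(\nabla)W.
\end{equation}
Thus $WW^{\ast}$ commutes with all $M_\phi$ and all $q_k(\nabla)$. By Lemma \ref{unique}(1), $WW^{\ast}=c^2$ for a constant $c>0$. Step 2 and \eqref{comm limit} give
\[\|C_k^\rho Wf\|=\|[M_{\tilde\rho},R_k]f\|=c\|C_k^\rho Wf\|,\]
so $c=1$.

By \eqref{intertwine}, $\ker W$ reduces $M_{\tilde\rho}$ and all $R_k$. By \eqref{comm limit}, their restrictions to $\ker W$ commute. Choose a set $E=\{\tilde\rho>a\}$ such that $E$ and its complement have positive measure. For $f\in\ker W$ and $g\in C(\Sp)$, the functional calculus gives $g(\nabla)(\chi_Ef)=\chi_Eg(\nabla)f$. By Lemma \ref{unique}(2), $\chi_Ef=0$. The same applies to the complement of $E$, so $f=0$. Hence $W$ is unitary and, consequently, $U_n\to W$ $\ast$-strongly.

By \eqref{intertwine}, $W$ normalises the maximal abelian algebra $L_\infty(\R)$. By von Neumann's point realisation theorem, $W=M_uU_\Psi$ with $\Psi$ nonsingular and $|u|=1$. Since $W$ preserves positivity, $u=1$.

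\textbf{Step 4: if $\gamma$ is nonsingular and $U_\gamma$ commutes with all $R_k$, then $\gamma$ is a.e.\ a homothety.} Off the diagonal, the kernel of $R_k$ is a constant multiple of $(x_k-y_k)|x-y|^{-d-1}$. The complement of the diagonal is covered by countably many products $E_1\times E_2$ such that $E_1,E_2$ are bounded and at positive distance, and likewise for $\gamma(E_1),\gamma(E_2)$. Comparing Hilbert--Schmidt kernels on these products, we get
\[j_\gamma(x)^{1/2}j_\gamma(y)^{1/2}\frac{\gamma(x)-\gamma(y)}{|\gamma(x)-\gamma(y)|^{d+1}}=\frac{x-y}{|x-y|^{d+1}}\quad\text{a.e.}\]
With $v=j_\gamma^{-1/(2d)}$, this reads $\gamma(x)-\gamma(y)=(x-y)/(v(x)v(y))$. Summing around a triangle gives
\[v(z)(x-y)+v(x)(y-z)+v(y)(z-x)=0\quad\text{a.e.}\]
If $d\geq2$, almost every triangle is non-degenerate, so $v$ is constant. If $d=1$, then $v$ is affine and positive, hence again constant. The claim follows.

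\textbf{Step 5: conclusion.} If $h$ is a homothety, then $U_{\Psi\circ h\circ\Psi^{-1}}=W^{\ast}U_hW$ commutes with all $R_k$ by \eqref{intertwine}. By Step 4, $\Psi\circ h\circ\Psi^{-1}$ is a homothety. Translations are exactly the commutators of homotheties. Hence, for every $a\in\R$, there is $L(a)$ with $\Psi(x+a)=\Psi(x)+L(a)$ for a.e.\ $x$. The mapping $L$ is additive, and it is continuous because translation is continuous in measure. So $L$ is linear and $\Psi-L$ is constant.

After composing with one more homothety, $\Psi=A$ is linear with $|\det A|=1$, and \eqref{qA} follows from \eqref{intertwine}. Since $M_{\phi\circ\Phi_n}=U_nM_\phi U_n^{\ast}\to M_{\phi\circ A}$ strongly for all $\phi$, we have $\Phi_n\to A$ locally in measure. Since $U_n\chi_{B(0,M)}\to U_A\chi_{B(0,M)}$ for all $M$, we have $j_{\Phi_n}\to1$ locally in measure.
\end{proof}

\section{Proof of Theorems \ref{global thm} and \ref{local thm}}\label{nec sec}

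We say that $\Phi$ \emph{has tangent $A$ at $x$} if every sequence $B_n\to x$ has a subsequence along which, for some homotheties $h_n$, the mappings $\Phi_n=h_n\circ\Phi\circ\sigma_{B_n}$ satisfy $\Phi_n\to A$ and $j_{\Phi_n}\to1$ locally in measure.

\begin{lem}\label{tangents}
Assume condition (2) of Theorem \ref{global thm} (respectively, condition (1) of Theorem \ref{local thm}). There is a continuous function $A$ on $\Rc$ (respectively, on $\Omega$), with $|\det A|=1$, such that $\Phi$ has tangent $A(x)$ at every $x$.
\end{lem}
\begin{proof}
In the global case, let $q_k=\sym(U_\Phi R_kU_\Phi^{\ast})$. By Lemma \ref{limit op}, Proposition \ref{rigid} applies to $\Phi\circ\sigma_{B_n}$ and $q(x,\cdot)$. A matrix for which every vector is an eigenvector is scalar. Hence \eqref{qA} and $|\det A|=1$ determine $A=A(x)$ uniquely.

If $x_n\to x$ and $L$ is a limit point of $A(x_n)^{-\top}/\|A(x_n)^{-\top}\|$, then $L\xi=|L\xi|\,q(x,\xi)$ for all $\xi\neq0$. For the same reason, $L$ is a positive multiple of $A(x)^{-\top}$. Thus $A$ is continuous.

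In the local case, fix a ball $B$ with $\overline{B}\subset\Omega$ and a point $x\in B$. By the isomorphism theorem for Lebesgue spaces, $\Phi|_B$ extends to a nonsingular bijection $\hat\Phi$ of $\R$. Take $\theta\in C_c(\Phi(B))$ equal to $1$ near $\Phi(x)$, and write
\[U_{\hat\Phi}R_kU_{\hat\Phi}^{\ast}=T_k+Z_k,\qquad T_k=U_\Phi M_\theta R_kM_\theta U_\Phi^{\ast}\in\Pi.\]
Let $\chi\in C_c(B)$ equal $1$ near $x$, with $\theta\circ\Phi=1$ on its support. Since $\chi\circ\Phi^{-1}$ is continuous, \eqref{ses} shows that $M_\chi Z_k$ and $Z_kM_\chi$ are compact. If $B_n\to x$ and $\phi\in C_c(\R)$, then $M_{\phi\circ\sigma_{B_n}^{-1}}\to0$ strongly, and so its products with $Z_k$, on either side, tend to $0$ in norm. Hence $Z_k$ does not affect the limits required in Proposition \ref{rigid}. We conclude as before, with $q_k=\sym(T_k)$, in a neighbourhood of $x$.
\end{proof}

\begin{lem}\label{regularity}
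Let $\Phi:\Omega\to\Omega'$ be nonsingular and have tangent $A(x)$ at every $x\in\Omega$, where $A$ is continuous and $|\det A|=1$. Then $b=\frac1d\log j_\Phi\in\VMO(\Omega)$, $\Phi\in W^{1,1}_{\loc}$ and $J_\Phi=e^bA$. If $\Omega=\R$ and $\Phi$ also has a tangent at $\infty$, then $b\in\CMO$.
\end{lem}
\begin{proof}
Write $h_n(y)=(y-c_n)/s_n$ in the definition of a tangent. Then $b\circ\sigma_{B_n}-\log(s_n/r_n)\to0$ locally in measure, and the assertions about $b$ follow from Lemma \ref{JS}.

For a ball $B$ of radius $r$, let $s(B)=re^{\av{b}{B}}$ and let $c(B)$ be a coordinatewise median of $\Phi$ on $B$. We have $s(B_n)/s_n\to1$. Also $(c(B_n)-c_n)/s_n\to0$, since each coordinate of $y\mapsto A(x)y$ has the unique median $0$ on $\mathbb{B}$. Therefore
\begin{equation}\label{in measure}
\frac{\Phi\circ\sigma_{B_n}-c(B_n)}{s(B_n)}\to A(x)\ \text{ in measure on }\mathbb{B},\quad\text{if }B_n\to x\in\Omega.
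\end{equation}

Fix a compact set in $\Omega$. By \eqref{in measure}, \eqref{JN} and compactness, every sufficiently small ball $B$ in this set, and every ball $B'\subset B$ of half its radius, satisfy
\[|c(B')-c(B)|\leq Cs(B),\qquad s(B')\leq\tfrac23s(B).\]
At each point $y$ of approximate continuity of $\Phi$, we have $c(B(y,r))\to\Phi(y)$ as $r\to0$. Summing along the chain $B\supset B(y,r/2)\supset B(y,r/4)\supset\cdots$, we obtain $|\Phi(y)-c(B)|\leq3Cs(B)$ for a.e.\ $y\in\frac12B$. Thus $\Phi$ is locally essentially bounded, and the convergence in \eqref{in measure} holds in $L_1(\frac12\mathbb{B})$.

Let $\eta\in C_c^\infty(\frac12\mathbb{B})$ have integral $1$ and let $\Phi^r=\Phi\ast r^{-d}\eta(\cdot/r)$. Testing \eqref{in measure} against the derivatives of $\eta$, we get
\[J_{\Phi^r}(x)=e^{\av{b}{B(x,r)}}\big(A(x)+o(1)\big),\qquad r\to0,\]
locally uniformly in $x$. The scalar factor tends to $e^{b(x)}$ a.e. It is dominated by $\av{e^b}{B(x,r)}$, which converges in $L_{1,\loc}$. Hence $J_{\Phi^r}\to e^bA$ in $L_{1,\loc}$.
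\end{proof}

\begin{proof}[Proof of Theorem \ref{local thm}]
Lemmas \ref{tangents} and \ref{regularity} give (1)$\Rightarrow$(2). The converse and \eqref{equiv} are the local case of Proposition \ref{suff}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global thm}]
Assume (3). Proposition \ref{suff} gives $U_\Phi\Pi U_\Phi^{\ast}\subset\Pi$ and \eqref{equiv}. The change of variables in \eqref{equiv} is a homeomorphism of $\Rc\times\Sp$. So $U_\Phi\Pi U_\Phi^{\ast}$ contains $\mathcal{K}$ and an operator with any given symbol. This proves (1), and (1) clearly implies (2).

Assume (2). By Lemmas \ref{tangents} and \ref{regularity}, $J_\Phi=e^bA$ with $b\in\CMO$ and $A$ continuous on $\Rc$. Thus $\Phi\in W^{1,p}_{\loc}$ for $p>d$. It therefore has a continuous representative $\Phi_0$, which maps null sets to null sets. It remains to show that $\Phi_0$ is a homeomorphism.

By Lemma \ref{blowup}, $\Phi_0$ is open. If it were not injective, the images of two disjoint balls would share an open set. Removing the null set $\Phi_0(\{\Phi_0\neq\Phi\})$, we would contradict the injectivity of $\Phi$. Finally, apply Lemma \ref{blowup} to $B_n=B(0,n)$. Since $\int j_\Phi=\infty$, we have $s_n\to\infty$, and so $\Phi_0$ is onto.
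\end{proof}

\section{Principal symbol on admissible manifolds}\label{manifold sec}

\begin{lem}\label{any atlas}
For any atlas with nonsingular transition mappings, $\Pi_X$ is a unital $C^{\ast}$-algebra. Formula \eqref{local symbol} defines $\ast$-homomorphisms $\sym_i$, whose common kernel is $\mathcal{K}(L_2(X,\nu))$.
\end{lem}
\begin{proof}
Clearly, $\Pi_X$ is a closed self-adjoint subspace containing the compact operators and all $M_\phi$, $\phi\in C(X)$. If $\chi\in C_c(\mathcal{U}_i)$ equals $1$ on the support of $\phi$, then $(TS)_{i,\phi}\equiv T_{i,\phi}S_{i,\chi}$. Hence $\Pi_X$ is an algebra. For arbitrary $\phi,\chi\in C_c(\mathcal{U}_i)$, we have $\sym(T_{i,\phi\chi})=(\phi\circ h_i^{-1})^2\sym(T_{i,\chi})$. So $\sym_i$ is well defined, and it is a $\ast$-homomorphism by the preceding relation.

Take finitely many continuous $\phi_n$, each supported in a chart, with $\sum\phi_n^2=1$. Then $T\equiv\sum M_{\phi_n}TM_{\phi_n}$. If all $\sym_i(T)$ vanish, then each summand is compact by \eqref{ses}. The converse is clear.
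\end{proof}

\begin{proof}[Proof of Theorem \ref{manifold thm}]
Since $a_i=(a_j\circ\Phi_{i,j})\,j_{\Phi_{i,j}}$, we have $W_iW_j^{\ast}=U_{\Phi_{i,j}}$. In particular,
\begin{equation}\label{transition}
T_{i,\phi}=U_{\Phi_{i,j}}T_{j,\phi}U_{\Phi_{i,j}}^{\ast},\qquad\phi\in C_c(\mathcal{U}_i\cap\mathcal{U}_j).
\end{equation}

Let the atlas be admissible. The gluing mappings of $S^{\ast}X$ satisfy the cocycle condition, by \eqref{equiv} and the identity $U_{\Phi\circ\Psi}=U_\Psi U_\Phi$. By \eqref{transition} and Theorem \ref{local thm}, the functions $\sym_i(T)$ agree on overlaps. They define a $\ast$-homomorphism $\sym_X$, whose kernel is given by Lemma \ref{any atlas}.

Let $F\in C_c(\Omega_j\times\Sp)$. Choose $S\in\Pi$ compactly supported in $\Omega_j$ with $\sym(S)=F$, and set $T=W_j^{\ast}SW_j$. By \eqref{ses}, $T$ commutes with $C(X)$ modulo compact operators. Every $T_{i,\phi}$ has the form $U_{\Phi_{i,j}}S'U_{\Phi_{i,j}}^{\ast}$, where $S'\in\Pi$ is compactly supported in $h_j(\mathcal{U}_i\cap\mathcal{U}_j)$. By Theorem \ref{local thm}, $T\in\Pi_X$ and $\sym_X(T)=F$. Such functions $F$ span $C(S^{\ast}X)$, so $\sym_X$ is surjective.

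For the converse, let $S\in\Pi$ be compactly supported in $h_j(\mathcal{U}_i\cap\mathcal{U}_j)$. By assumption, $\sym_j(T)=\sym(S)$ for some $T\in\Pi_X$. Then $S\equiv T_{j,\phi}$ for a suitable $\phi\in C_c(\mathcal{U}_i\cap\mathcal{U}_j)$. By \eqref{transition}, $U_{\Phi_{i,j}}SU_{\Phi_{i,j}}^{\ast}\equiv T_{i,\phi}\in\Pi$. Theorem \ref{local thm} shows that $\Phi_{i,j}$ is admissible.
\end{proof}

\section{Proof of the Connes Trace Theorem}\label{ctt sec}

The transition mappings of an admissible atlas lie in $W^{1,r}_{\loc}$ for all $r<\infty$. By H\"older's inequality and smooth approximation, composition with them preserves $\bigcap_rL_{r,\loc}$ and $\bigcap_rW^{1,r}_{\loc}$, and the chain rule holds. Hence $T^{\ast}X$ is defined almost everywhere, with measure $d\lambda=dx\,d\xi$, and the hypothesis on $G$ is independent of the chart. So is the algebra $\mathcal{W}$ of functions on $X$ which lie in $\bigcap_rW^{1,r}_{\loc}$ in each chart.

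Let $g_i$ be the matrix of $G$ in the $i$-th chart, so that $a_i=(\det g_i)^{1/2}$. The form $\mathcal{E}(u)=\int_X|du|_G^2\,d\nu$ on $\mathcal{W}$ is closable, since convergence in $L_2(X,\nu)$ and in $\mathcal{E}$ implies $L_{1,\loc}$ convergence of functions and of their gradients. We define $-\Delta_G$ as the operator of its closure, and write
\[H_t=e^{t\Delta_G},\qquad\tau_t=(2\pi)^dt^{d/2}\,\mathrm{Tr},\qquad q=q_G.\]

We need the following special case of the Weyl law of Birman and Solomyak \cite{BS}.

\begin{fact}\label{BS}
Let $V\subset\R$ be bounded and open. Let $\mathbf{a}$ be a positive definite matrix function and let $w\geq0$, with $\mathbf{a},\mathbf{a}^{-1},w\in L_r(V)$ for all $r<\infty$. As $s\to\infty$, the negative index of the form $\int_V(\langle\mathbf{a}\nabla u,\nabla u\rangle-sw|u|^2)$ on $C_c^\infty(V)$ equals
\[(2\pi)^{-d}s^{d/2}\big(|\{(x,\xi)\in V\times\R:\langle\mathbf{a}(x)\xi,\xi\rangle<w(x)\}|+o(1)\big).\]
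\end{fact}

\begin{lem}\label{upper}
The rank $N(s)$ of $\chi_{[0,s)}(-\Delta_G)$ is $O(s^{d/2})$ as $s\to\infty$, and $\limsup_{t\to0}\tau_t(H_t)\leq\int e^{-q}d\lambda$.
\end{lem}
\begin{proof}
Partition $X$ into finitely many Borel sets, each relatively compact in a chart. Enlarge them to open sets $V_n$ with the same property and with $\sum\nu(V_n)\leq\nu(X)+\varepsilon$. Take real $\chi_n\in\mathcal{W}$ supported in $V_n$ with $\sum\chi_n^2=1$, and let $Y=\sum|d\chi_n|_G^2$. For $s\geq s_0$, the IMS localisation formula gives
\[\mathcal{E}(u)-s\|u\|^2\geq\sum_n\Big(\mathcal{E}(\chi_nu)-s\int(1+Y/s_0)|\chi_nu|^2d\nu\Big).\]
By Fact \ref{BS},
\[\limsup_{s\to\infty}\,(2\pi)^ds^{-d/2}N(s)\leq|\mathbb{B}|\sum_n\int_{V_n}(1+Y/s_0)^{d/2}d\nu.\]
Letting $s_0\to\infty$ and then $\varepsilon\to0$, we may replace the right hand side by $|\mathbb{B}|\nu(X)=\lambda\{q<1\}$. It remains to use $\mathrm{Tr}(H_t)=\int_0^\infty N(s/t)e^{-s}ds$.
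\end{proof}

The matching lower bound comes from coherent states, as in the Berezin--Lieb inequalities.

\begin{lem}\label{local weyl}
For $T\in\Pi_X$ and $f\in C_c[0,\infty)$, we have, as $t\to0$,
\[\tau_t\big(Tf(-t\Delta_G)\big)\to\int\sym_X(T)f(q)\,d\lambda,\qquad\tau_t\big(|[T,f(-t\Delta_G)]|^2\big)\to0.\]
\end{lem}
\begin{proof}
\textbf{Step 1.} Let $x\in\Omega_i$ be a Lebesgue point of $a_i$ and $a_ig_i^{-1}$, and let $B=B(x,\sqrt t)$. For $v\in C_c^\infty(\R)$, the functions $u_t=a_i(x)^{-1/2}v_B\circ h_i$ satisfy
\[\|u_t-W_i^{\ast}v_B\|\to0,\qquad t\mathcal{E}(u_t)\to\langle q(x,\nabla)v,v\rangle.\]
Since $e^{-s}\geq e^{-s_0}(1+s_0-s)$ for all real $s,s_0$, we get
\begin{equation}\label{jensen}
\liminf_{t\to0}\langle H_tW_i^{\ast}v_B,W_i^{\ast}v_B\rangle\geq e^{-s_0}\big\langle(1+s_0-q(x,\nabla))v,v\big\rangle.
\end{equation}
By density, this holds for all $v\in W^{1,2}(\R)$.

Fix a unit vector $\eta\in C_c^\infty(\R)$. Let $\eta^{m,\xi}(y)=m^{-d/2}\eta(y/m)e^{i\langle\xi,y\rangle}$, and let $\zeta=W_i^{\ast}(\eta^{m,\xi})_B$, which is a unit vector for small $t$. For $S\in\Pi_X$, Definition \ref{pix def} and Lemma \ref{limit op} give
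\[\big\|S\zeta-W_i^{\ast}\big(\sym_i(S)(x,\nabla)\eta^{m,\xi}\big)_B\big\|\to0,\qquad t\to0.\]
As $m\to\infty$, the Fourier transform of $\eta^{m,\xi}$ concentrates at $\xi$. So \eqref{jensen}, with $s_0=q(x,\xi)$, yields
\begin{equation}\label{packet}
\liminf_{m\to\infty}\liminf_{t\to0}\langle S^{\ast}H_tS\zeta,\zeta\rangle\geq|\sym_i(S)(x,\xi)|^2e^{-q(x,\xi)}\quad\text{a.e.}
\end{equation}

\textbf{Step 2.} Let $F_i\subset\mathcal{U}_i$ be finitely many disjoint compact sets. Fix $m$ and let $t$ be small. Plancherel's theorem in $\xi$ gives
\[\sum_i\int_{h_i(F_i)\times\R}|\langle u,\zeta\rangle|^2dx\,d\xi\leq(2\pi)^dt^{d/2}\|u\|^2.\]
Hence $\tau_t(Z)\geq\sum_i\int_{h_i(F_i)\times\R}\langle Z\zeta,\zeta\rangle\,dx\,d\xi$ for every $Z\geq0$. Take $Z=S^{\ast}H_tS$, apply Fatou's lemma in $t$ and then in $m$, and let $\bigcup F_i$ exhaust $X$ in measure. By \eqref{packet}, every positive $T=SS^{\ast}\in\Pi_X$ satisfies
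\[\liminf_{t\to0}\tau_t(TH_t)\geq\int\sym_X(T)e^{-q}d\lambda.\]
Apply this also to $\|T\|-T$ and use Lemma \ref{upper}. By linearity and rescaling of $t$, we obtain
\begin{equation}\label{heat}
\tau_t(TH_t^n)\to\int\sym_X(T)e^{-nq}d\lambda,\qquad T\in\Pi_X,\quad n\geq1.
\end{equation}

Now let $S\in\Pi_X$ be unitary and take $Z=(H_t+S^{\ast}H_tS)^2$. Since $\langle Z\zeta,\zeta\rangle\geq\langle Z^{1/2}\zeta,\zeta\rangle^2$, the same argument gives $\liminf\tau_t(Z)\geq4\int e^{-2q}d\lambda$. By the parallelogram law and \eqref{heat},
\[\tau_t\big((H_t-S^{\ast}H_tS)^2\big)=4\tau_t(H_t^2)-\tau_t(Z)\to0.\]
Unitaries span $\Pi_X$, so both assertions hold for $f(s)=e^{-s}P(e^{-s})$ with $P$ a polynomial. Since $\tau_t(H_t)$ is bounded, they extend to all $P\in C[0,1]$ by uniform approximation, as in Karamata's argument.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ctt thm}]
We use the moment method familiar from Szeg\H{o} limit theorems. Let $0\leq f\in C_c[0,\infty)$ and $Y_t=|Tf(-t\Delta_G)|^2$. By Lemma \ref{local weyl} and the Cauchy--Schwarz inequality, for $n\geq1$,
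\[\tau_t(Y_t^n)=\tau_t\big((T^{\ast}T)^nf^{2n}(-t\Delta_G)\big)+o(1)\to\int\big(|\sym_X(T)|f(q)\big)^{2n}d\lambda.\]
Let $\mathbf{n}(s,\cdot)$ count the singular values exceeding $s>0$. By polynomial approximation, all limit points of $(2\pi)^dt^{d/2}\mathbf{n}(s,Tf(-t\Delta_G))$ lie between
\[\lambda\{|\sym_X(T)|f(q)>s\}\quad\text{and}\quad\lambda\{|\sym_X(T)|f(q)\geq s\}.\]

Let $\kappa=\frac d{2p}$. Choose $f(s)\leq s^{-\kappa}$ with equality on $[\varepsilon,1/\varepsilon]$. For small $t$, Lemma \ref{upper} shows that $t^{-\kappa}(1-\Delta_G)^{-\kappa}-f(-t\Delta_G)$ is the sum of an operator of rank $O((\varepsilon/t)^{d/2})$ and an operator of norm at most $2\varepsilon^\kappa$. Let $t\to0$ and then $\varepsilon\to0$. The set $\{|\sym_X(T)|=q^\kappa\}$ is null by homogeneity, and so
\[t^{d/2}\,\mathbf{n}\big(t^\kappa,T(1-\Delta_G)^{-\kappa}\big)\to(2\pi)^{-d}\lambda\{|\sym_X(T)|>q^\kappa\}=c_d\int|\sym_X(T)|^pe^{-q}d\lambda.\]
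The last equality is obtained in polar coordinates. As $t^{d/2}=(t^\kappa)^p$, this is \eqref{weyl}.

For the trace formula, we may assume that $T=S^{\ast}S$. Then
\[\varphi\big(T(1-\Delta_G)^{-\frac d2}\big)=\varphi\big(S(1-\Delta_G)^{-\frac d2}S^{\ast}\big).\]
By \eqref{weyl} with $p=2$, the $k$-th eigenvalue of the positive operator on the right is $(c+o(1))/k$, where $c=c_d\int\sym_X(T)e^{-q}d\lambda$. Every continuous normalised trace takes the value $c$ on such an operator.
\end{proof}

\end{document}
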